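\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Exp}[Def]{Example}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem*{Theo*}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Ge}{\Gamma^{\mathrm{e}}}

\title{The $3$-preprojective algebras of type $\tilde{A}$ via the Euler form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G \leq \SL_3(k)$ be a finite abelian group acting on $R = k[X_1,X_2,X_3]$. A theorem of Dramburg and Gasanova states that $R \ast G$ admits a $3$-preprojective grading unless $G$ fixes a nonzero vector or is isomorphic to $C_2 \times C_2$. We give a short, self-contained proof. If some element of $G$ does not have the eigenvalue $1$, then it yields a grading by an explicit formula. If every element has the eigenvalue $1$, then the Euler form of $R \ast G$ vanishes. All homogeneous components of a $3$-preprojective grading would then have the same dimension, which is impossible. This excludes both exceptional cases at once, and it applies to arbitrary gradings, whether or not they come from the McKay quiver. We also include short proofs of the classification of cuts by their types and up to mutation.
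\end{abstract}

\maketitle

\section*{Introduction}
For a nontrivial finite subgroup $G \leq \SL_2(k)$, the skew-group algebra $k[X_1,X_2] \ast G$ is Morita equivalent to the preprojective algebra of an extended Dynkin quiver. This is one form of the McKay correspondence. In higher dimension, the role of the path algebra is played by the higher representation infinite algebras of Herschend, Iyama and Oppermann \cite{HIO}. Their higher preprojective algebras are exactly the bimodule Calabi-Yau algebras with a locally finite-dimensional grading of Gorenstein parameter $1$, see \cite{Keller, MM, HIO}. The skew-group algebra of a polynomial ring $R$ in $d$ variables by a finite group $G \leq \SL_d(k)$ is always bimodule $d$-Calabi-Yau \cite{BSW}, so the question is whether it has such a grading. Amiot, Iyama and Reiten \cite{AIR} constructed one for certain cyclic groups, and Thibault \cite{Thibault} found groups for which there is none. For abelian groups in dimension $3$, which is the case of type $\tilde{A}$, the answer is the main theorem of Dramburg and Gasanova in \cite{DG}.

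\begin{Theo*}[= Theorem \ref{Theo: Main}]
For a finite abelian group $G \leq \SL_3(k)$, the algebra $k[X_1,X_2,X_3] \ast G$ has a higher preprojective grading if and only if neither of the following holds.
\begin{enumerate}
\item The inclusion of $G$ factors through an embedding $\SL_1(k) \times \SL_2(k) \to \SL_3(k)$.
\item $G \simeq C_2 \times C_2$.
\end{enumerate}
\end{Theo*}

Two proofs are given in \cite{DG}. The first splits off a suitable cyclic direct factor of $G$, grades its skew-group algebra by \cite{AIR}, and extends the grading by a theorem of Le Meur \cite{LeMeur}. It excludes case (1) by Thibault's theorem and case (2) by inspecting the McKay quiver. The second proof goes through a classification of periodic lozenge tilings. That classification was extended to all dimensions using height functions in \cite{DG2}, and Tomonaga \cite{Tomonaga} recast it in terms of upper sets in Picard groups of toric stacks.

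The inspection in case (2) and the combinatorial classifications concern \emph{cuts}, that is, gradings defined on the McKay quiver. The theorem, however, is about all gradings. Dramburg and Sand{\o}y \cite{DS} showed that a grading can be moved to a cut by an automorphism if the quiver of its degree $0$ part is acyclic, and the general case is left open in \cite[Section 2]{DG3}.

Our proof needs no reduction to cuts, and its only homological input is the Koszul resolution and the bar resolution. It distinguishes two cases.

Suppose first that every element of $G$ has the eigenvalue $1$. A character computation shows that this happens exactly in cases (1) and (2). Then the even and odd terms of the Koszul resolution of $\Gamma = R \ast G$ are isomorphic, so the Euler form $\langle -,- \rangle$ of $\Gamma$ is zero. On the other hand, every higher preprojective grading satisfies
\[ \dim \Gamma_i - \dim \Gamma_{i+1} = \langle \Gamma_i, \Gamma_0 \rangle . \]
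Hence $\Gamma$ would have linear growth, although it contains a polynomial ring in two variables.

Suppose next that some element of $G$ does not have the eigenvalue $1$. Then its eigenvalues, or those of its inverse, give weights for the variables, and rounding the weighted degree gives the required grading.

The grading in the second case is not new. It is that of \cite{AIR} for the cyclic group generated by the chosen element, pulled back to $G$ as in \cite{DG, DG2}, and we verify its properties directly. The identity in the first case is a numerical form of known facts, see Remark \ref{Rem: Coxeter}. The new step, to our knowledge, is its use as an obstruction. Together with the character computation, it replaces Thibault's theorem, the separate treatment of $C_2 \times C_2$, the decomposition of $G$ and the tilings.

The paper \cite{DG} contains two further theorems, which classify the cuts. They are not needed for the theorem above, but they follow quickly in our notation, so we prove them as well.

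\begin{Theo*}[= Theorems \ref{Theo: Types} and \ref{Theo: Mutation}]
Let $n = |G|$. The types of higher preprojective cuts are the triples $\gamma$ of positive integers with sum $n$ such that $\frac{1}{n}(\gamma_1,\gamma_2,\gamma_3) \in G$. Two such cuts are related by mutations if and only if their types agree.
\end{Theo*}

\subsection*{Outline}
Section \ref{Sec: Skew} describes $R \ast G$ and its Koszul resolution. In Section \ref{Sec: Gradings}, we prove the obstruction and construct the gradings. Section \ref{Sec: Groups} contains the character computation, and the main theorem is deduced in Section \ref{Sec: Classification}. Types and mutations are treated in Section \ref{Sec: Types}.

\subsection*{Notation}
\begin{enumerate}
\item The field $k$ is algebraically closed of characteristic $0$. Both $\dim$ and $\otimes$ refer to $k$.
\item The group $G \leq \SL_3(k)$ is abelian of finite order $n$, and $\hat{G}$ is its character group. We put $R = k[X_1,X_2,X_3]$ and $\Gamma = R \ast G$.
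\item We fix a primitive $n$-th root of unity $\zeta$ and abbreviate $\diag(\zeta^{\gamma_1},\zeta^{\gamma_2},\zeta^{\gamma_3})$ to $\frac{1}{n}(\gamma_1,\gamma_2,\gamma_3)$.
\item For a graded space $M$, we put $M(a)_i = M_{i+a}$ and $H(M) = \sum_i (\dim M_i)t^i$.
\end{enumerate}

\section{Skew-group algebras and Koszul resolutions}\label{Sec: Skew}
After a change of variables, $G$ is diagonal, so $g(X_i) = \rho_i(g)X_i$ for characters $\rho_1,\rho_2,\rho_3 \in \hat{G}$. They generate $\hat{G}$ because the action is faithful, and $\rho_1\rho_2\rho_3 = 1$. For $m \in \mathbb{N}^3$ we use the multi-index notation $X^m$ and $\rho^m$. For $I \subseteq \{1,2,3\}$ we put $X_I = \prod_{i \in I} X_i$ and $\rho_I = \prod_{i \in I}\rho_i$, and $I^c$ denotes the complement of $I$.

The algebra $\Gamma$ is $R \otimes kG$ with the commutation rule $g r = g(r) g$. The idempotents $e_\chi = \frac{1}{n}\sum_{g \in G}\chi(g)^{-1}g$, for $\chi \in \hat{G}$, satisfy $X_i e_\chi = e_{\chi\rho_i}X_i$. Hence the elements $X^m e_\chi$ form a basis of $\Gamma$, and
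\[ X^{m'}e_\psi \cdot X^m e_\chi = \begin{cases} X^{m+m'}e_\chi, & \psi = \chi\rho^m, \\ 0, & \text{else.} \end{cases} \]
We call $X^m e_\chi$ a \emph{path} from $\chi$ to $\chi\rho^m$.

Tensoring the Koszul bimodule resolution of $R$ with $kG$ gives a projective bimodule resolution $0 \to K_3 \to K_2 \to K_1 \to K_0 \to \Gamma \to 0$, as in \cite{BSW}. Its terms are
\[ K_j = \bigoplus_{|I| = j} \ \bigoplus_{\chi \in \hat{G}} \Gamma e_{\chi\rho_I} \otimes e_\chi\Gamma . \]
Write $[I,\chi]$ for the generator $e_{\chi\rho_I} \otimes e_\chi$ of the summand indexed by $I$ and $\chi$, and put $\varepsilon(i,I) = (-1)^{\#\{l \in I \,\mid\, l < i\}}$. The differential is
\[ \partial[I,\chi] = \sum_{i \in I}\varepsilon(i,I)\bigl(X_i\,[I \setminus i,\chi] - [I \setminus i,\chi\rho_i]\,X_i\bigr). \]

We recall the well-known self-duality of $K$, since we will need to track degrees through it. Let $(-)^\vee = \Hom_{\Ge}(-,\Gamma \otimes \Gamma)$, on which $\Gamma$ acts through $a(x \otimes y)b = xb \otimes ay$. Let $[I,\chi]^\vee$ send $[I,\chi]$ to $e_{\chi\rho_I} \otimes e_\chi$ and the other generators to $0$.

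\begin{Lem}\label{Lem: Self-dual}
The assignment $[I,\chi]^\vee \mapsto (-1)^{\sum_{i \in I} i}\,[I^c,\chi\rho_I]$ defines an isomorphism of complexes $\Phi \colon K^\vee[3] \to K$.
\end{Lem}

\begin{proof}
Since $\rho_I\rho_{I^c} = 1$, both elements generate a summand $\Gamma e_\chi \otimes e_{\chi\rho_I}\Gamma$, so $\Phi$ is an isomorphism in each homological degree. Up to the usual isomorphism changing signs, the differential of $K^\vee[3]$ is precomposition with $\partial$. The formula for $\partial$ gives
\[ [I,\chi]^\vee \circ \partial = \sum_{i \notin I}\varepsilon(i,I)\bigl([I \cup i,\chi]^\vee X_i - X_i\,[I \cup i,\chi\rho_i^{-1}]^\vee\bigr). \]
As $\varepsilon(i,I)\,\varepsilon(i,I^c) = (-1)^{i-1}$, the image of this element under $\Phi$ is $\partial\Phi([I,\chi]^\vee)$.
\end{proof}

\section{Higher preprojective gradings}\label{Sec: Gradings}
We use the same definition as \cite{DG}, which follows \cite{AIR}.

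\begin{Def}\label{Def: HPG}
A grading $\Gamma = \bigoplus_{i \geq 0}\Gamma_i$ with all $\Gamma_i$ finite-dimensional is \emph{higher preprojective} if $\Gamma$ has a bounded resolution $P$ by finitely generated graded projective bimodules such that $P \simeq P^\vee[3](-1)$ as complexes of graded bimodules.
\end{Def}

For such a grading and any graded bimodule $W$, tensoring the isomorphism with $W$ gives $P \otimes_{\Ge} W \simeq \Hom_{\Ge}(P,W)[3](-1)$. Taking homology, we obtain Van den Bergh's duality \cite{VdB} between Hochschild homology and cohomology,
\begin{equation}\label{Eq: Duality}
\HH_j(\Gamma,W) \simeq \HH^{3-j}(\Gamma,W)(-1).
\end{equation}

\subsection{An obstruction from the Euler form}
Let $M$ be a right and $N$ a left $\Gamma$-module, both finite-dimensional. The spaces $\Tor_j^\Gamma(M,N) = \HH_j(\Gamma,N \otimes M)$ are the homology of $M \otimes_\Gamma K \otimes_\Gamma N$. Hence the \emph{Euler form} is
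\begin{equation}\label{Eq: Euler}
\langle M,N \rangle := \sum_j (-1)^j \dim\Tor_j^\Gamma(M,N) = \sum_j (-1)^j \dim(M \otimes_\Gamma K_j \otimes_\Gamma N).
\end{equation}
It does not depend on any grading. When a grading is given, we regard each $\Gamma_i$ as a $\Gamma$-bimodule through the projection $\Gamma \to \Gamma_0$.

\begin{Pro}\label{Pro: Identity}
For every higher preprojective grading of $\Gamma$ and all $i \geq 0$, we have $\langle \Gamma_i,\Gamma_0 \rangle = \dim\Gamma_i - \dim\Gamma_{i+1}$.
\end{Pro}

\begin{proof}
Put $\Lambda = \Gamma_0$. Let $M$ be a finite-dimensional right $\Lambda$-module, viewed as a graded $\Gamma$-module in degree $0$, and put $W = \Lambda \otimes M$. We locate the graded spaces $T_j = \Tor_j^\Gamma(M,\Lambda) = \HH_j(\Gamma,W)$ using the bar resolution.

The complex $M \otimes \Gamma^{\otimes \bullet} \otimes \Lambda$ lives in degrees $\geq 0$, and its degree $0$ part computes $\Tor^\Lambda_\bullet(M,\Lambda) = M$. A nonzero homogeneous map $\Gamma^{\otimes j} \to W$ has degree $\leq 0$. So $\HH^\bullet(\Gamma,W)$ lives in degrees $\leq 0$, and by \eqref{Eq: Duality} the $T_j$ live in degrees $\leq 1$. Thus $\sum_j(-1)^jH(T_j)$ is a polynomial of degree at most $1$ with constant term $\dim M$. Its value at $t = 1$ is $\langle M,\Lambda \rangle$, so
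\begin{equation}\label{Eq: Linear}
\sum_j(-1)^jH(T_j) = \dim M + \bigl(\langle M,\Lambda \rangle - \dim M\bigr)t.
\end{equation}

Now $F = P \otimes_\Gamma \Lambda$ is a bounded resolution of $\Lambda$ by finitely generated graded projective left $\Gamma$-modules. Since $F_j$ is projective, filtering it by the submodules $\Gamma_{\geq i}F_j$ gives $H(F_j) = \sum_{i \geq 0} t^i H(\Gamma_i \otimes_\Gamma F_j)$, where $\Gamma_i$ is placed in degree $0$. Taking the alternating sum over $j$ and using \eqref{Eq: Linear} for $M = \Gamma_i$, we get
\[ \dim\Lambda = \sum_{i \geq 0} t^i\Bigl(\dim\Gamma_i + \bigl(\langle \Gamma_i,\Lambda \rangle - \dim\Gamma_i\bigr)t\Bigr). \]
The claim follows by comparing the coefficients of $t^{i+1}$.
\end{proof}

\begin{Cor}\label{Cor: Obstruction}
If $(\rho_1^{-1},\rho_2^{-1},\rho_3^{-1})$ is a permutation of $(\rho_1,\rho_2,\rho_3)$, then $\Gamma$ has no higher preprojective grading.
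\end{Cor}

\begin{proof}
The characters $\rho_I$ with $|I| = 2$ are the $\rho_i^{-1}$, so $K_2 \simeq K_1$ as bimodules. We also have $K_3 \simeq K_0$. By \eqref{Eq: Euler}, the Euler form is zero.

Suppose there is a higher preprojective grading. By Proposition \ref{Pro: Identity}, we have $\dim\Gamma_i = \dim\Gamma_0$ for all $i$. Choose $s$ with $X_1,X_2 \in \Gamma_{\leq s}$. Then the $(l+1)^2$ linearly independent monomials $X_1^aX_2^b$ with $0 \leq a,b \leq l$ lie in $\Gamma_{\leq 2sl}$. This space has dimension $(2sl+1)\dim\Gamma_0$, which is a contradiction for large $l$.
\end{proof}

\begin{Rem}\label{Rem: Coxeter}
The Euler form of a $3$-preprojective algebra is the antisymmetrisation of that of its degree $0$ part $\Lambda$, compare \cite{Keller}. The dimension vectors of the $\Gamma_i$ are obtained by iterating the Coxeter transformation of $\Lambda$, see \cite{HIO}. In these terms, a vanishing Euler form makes the Coxeter transformation the identity. Hilbert series of graded Calabi-Yau algebras are computed from projective resolutions in a similar way by Reyes and Rogalski \cite{RR}.
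\end{Rem}

\subsection{Gradings from group elements}
We call a grading of $\Gamma$ \emph{monomial} if every path is homogeneous. The idempotents $e_\chi$ then have degree $0$. Giving $[I,\chi]$ the degree of $X_Ie_\chi$ makes $K$ a graded resolution, because for $i \in I$ we have
\[ X_Ie_\chi = X_i \cdot X_{I \setminus i}e_\chi = X_{I \setminus i}e_{\chi\rho_i} \cdot X_i. \]

\begin{Lem}\label{Lem: GP1}
A non-negative, locally finite-dimensional monomial grading with $\deg(X_1X_2X_3e_\chi) = 1$ for all $\chi$ is higher preprojective.
\end{Lem}

\begin{proof}
The degrees of $[I,\chi]$ and $[I^c,\chi\rho_I]$ add up to $\deg(X_1X_2X_3e_\chi) = 1$, and $[I,\chi]^\vee$ has degree $-\deg[I,\chi]$. So the map $\Phi$ of Lemma \ref{Lem: Self-dual} raises degrees by $1$. It is therefore a graded isomorphism $K^\vee[3](-1) \simeq K$.
\end{proof}

The following grading is that of \cite{AIR} when $g$ generates $G$, and it appears in general in \cite{DG, DG2}.

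\begin{Pro}\label{Pro: Construction}
Let $g = \frac{1}{n}(\gamma_1,\gamma_2,\gamma_3) \in G$ with all $\gamma_i > 0$ and $\gamma_1+\gamma_2+\gamma_3 = n$. Define $f \colon \hat{G} \to \{0,\ldots,n-1\}$ by $\chi(g) = \zeta^{f(\chi)}$. Then
\begin{equation}\label{Eq: Grading}
\deg(X^me_\chi) = \frac{f(\chi) + m \cdot \gamma - f(\chi\rho^m)}{n} = \left\lfloor \frac{f(\chi) + m \cdot \gamma}{n} \right\rfloor
\end{equation}
defines a higher preprojective grading of $\Gamma$.
\end{Pro}

\begin{proof}
The two expressions agree because $f(\chi\rho^m)$ is the remainder of $f(\chi) + m \cdot \gamma$ modulo $n$. The first is additive under composition of paths, so we obtain a monomial grading. The second is a non-negative integer. It takes each value only finitely often, since all $\gamma_i > 0$, and it equals $1$ for $m = (1,1,1)$. Hence Lemma \ref{Lem: GP1} applies.
\end{proof}

\begin{Exp}
For $G = \langle \frac{1}{3}(1,1,1) \rangle$, formula \eqref{Eq: Grading} gives the Beilinson algebra of $\mathbb{P}^2$ in degree $0$, and $\dim\Gamma_0 = 15$, $\dim\Gamma_1 = 96$. For $f(\chi) = 0,1,2$, the spaces $e_\chi\Gamma_0$ have dimensions $1,4,10$ and the spaces $\Gamma_0e_\chi$ have dimensions $10,4,1$. So \eqref{Eq: Euler} gives
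\[ \langle \Gamma_0,\Gamma_0 \rangle = 3\bigl(1 \cdot (1-4) + 4 \cdot (10-1) + 10 \cdot (4-10)\bigr) = -81 = 15 - 96, \]
in agreement with Proposition \ref{Pro: Identity}.
\end{Exp}

\section{Abelian subgroups of \texorpdfstring{$\SL_3(k)$}{SL3(k)}}\label{Sec: Groups}
A faithful $3$-dimensional representation of the algebraic group $\SL_2(k)$ is the sum of the natural and the trivial one. So the inclusion of $G$ factors through an embedding of $\SL_1(k) \times \SL_2(k)$ if and only if some $\rho_i$ is trivial. The next lemma shows that the obstruction and the construction cover complementary cases.

\begin{Lem}\label{Lem: Groups}
The following are equivalent.
\begin{enumerate}
\item Every element of $G$ has the eigenvalue $1$.
\item The triple $(\rho_1^{-1},\rho_2^{-1},\rho_3^{-1})$ is a permutation of $(\rho_1,\rho_2,\rho_3)$.
\item Some $\rho_i$ is trivial, or $G \simeq C_2 \times C_2$.
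\end{enumerate}
\end{Lem}

\begin{proof}
Since $\rho_1\rho_2\rho_3 = 1$, we have the identity of functions on $G$
\[ (1-\rho_1)(1-\rho_2)(1-\rho_3) = (\rho_1^{-1}+\rho_2^{-1}+\rho_3^{-1}) - (\rho_1+\rho_2+\rho_3). \]
The left side is zero if and only if (1) holds. By linear independence of characters, the right side is zero if and only if (2) holds.

Assume (2). If $\rho_i^{-1} = \rho_j$ for some $i \neq j$, then the third character is trivial. Otherwise $\rho_i^{-1} = \rho_i$ for all $i$, so $G$ lies in the group $C_2 \times C_2$ of diagonal matrices with entries $\pm 1$ and determinant $1$. A proper subgroup of this group is generated by one matrix, which has an entry $1$. So (3) holds.

Conversely, if one $\rho_i$ is trivial, then the other two are inverse to each other. If $G \simeq C_2 \times C_2$, then each $\rho_i$ is its own inverse. So (3) implies (2).
\end{proof}

\section{Classifying 3-preprojective structures}\label{Sec: Classification}

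\begin{Theo}\label{Theo: Main}
For a finite abelian group $G \leq \SL_3(k)$, the algebra $R \ast G$ has a higher preprojective grading if and only if $G \not\simeq C_2 \times C_2$ and the inclusion of $G$ does not factor through an embedding $\SL_1(k) \times \SL_2(k) \to \SL_3(k)$.
\end{Theo}

\begin{proof}
The excluded groups are those satisfying the conditions of Lemma \ref{Lem: Groups}. For them, Corollary \ref{Cor: Obstruction} shows that no higher preprojective grading exists.

Any other group contains an element $g = \frac{1}{n}(\gamma_1,\gamma_2,\gamma_3)$ with $0 < \gamma_i < n$ for all $i$. As $\det(g) = 1$, the sum of the $\gamma_i$ is $n$ or $2n$. In the second case we pass to $g^{-1}$, which replaces each $\gamma_i$ by $n-\gamma_i$ and makes the sum $n$. Then Proposition \ref{Pro: Construction} provides a higher preprojective grading.
\end{proof}

\begin{Rem}
The obstruction is not special to abelian groups or to dimension $3$. Let $G \leq \SL(V)$ be finite with $\dim V = d \geq 2$, and suppose that every $g \in G$ has the eigenvalue $1$. The character of $\sum_j(-1)^j\bigwedge^jV$ is $\det(1-g) = 0$. So the sums of the even and of the odd terms of the Koszul resolution are isomorphic, and the Euler form vanishes. The proof of Proposition \ref{Pro: Identity} holds with $3$ replaced by $d$, and the growth argument is unchanged. Hence the skew-group algebra has no $d$-preprojective grading. This applies, for example, to all finite subgroups of $\operatorname{SO}_3(k)$.
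\end{Rem}

\section{Types and mutations}\label{Sec: Types}
We now prove the two theorems of \cite{DG} on cuts. The averaging below is close to counting arguments in \cite{DG, Tomonaga}, and the proof of Theorem \ref{Theo: Mutation} is the standard height function argument, compare \cite{DG, DG2, Nakajima}. We claim no new idea in this section.

The McKay quiver $Q$ has vertex set $\hat{G}$ and, for each $\chi$ and $i$, an arrow $X_ie_\chi \colon \chi \to \chi\rho_i$ of \emph{type} $i$. It is strongly connected, since the $\rho_i$ generate the finite group $\hat{G}$.

\begin{Def}
A \emph{higher preprojective cut} is a monomial higher preprojective grading in which all arrows have degree $0$ or $1$. We identify it with the set $C$ of arrows of degree $1$, write $\deg_C$ for its degree function, and let $Q_C$ be the quiver obtained by deleting $C$ from $Q$. The \emph{type} of $C$ is the triple $\gamma$, where $\gamma_i$ is the number of arrows of type $i$ in $C$.
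\end{Def}

\begin{Lem}\label{Lem: Cycles}
Let $C$ be a higher preprojective cut of type $\gamma$, and let $\chi \in \hat{G}$.
\begin{enumerate}
\item We have $\deg_C(X_1X_2X_3e_\chi) = 1$.
\item If $\rho^m = 1$ for $m \in \mathbb{N}^3$, then $\deg_C(X^me_\chi) = (m \cdot \gamma)/n$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $W$ be the one-dimensional bimodule in degree $0$ on which, from both sides, $e_\chi$ acts as $1$ and all other paths act as $0$. The complex $K \otimes_{\Ge} W$ has zero differential, so $\HH_3(\Gamma,W)$ is one-dimensional of degree $\deg_C(X_1X_2X_3e_\chi)$. By \eqref{Eq: Duality}, it is isomorphic to $\HH^0(\Gamma,W)(-1) = W(-1)$, which has degree $1$.

(2) We have $X_ie_\chi \cdot X^me_\chi = X^me_{\chi\rho_i} \cdot X_ie_\chi$, so $\deg_C(X^me_\chi)$ does not depend on $\chi$. Write $X^m$ as a word in the variables. As $\chi$ varies, each letter $X_i$ of this word runs once through all arrows of type $i$. Hence $\sum_\chi\deg_C(X^me_\chi) = m \cdot \gamma$.
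\end{proof}

\subsection{Classification of types}
As in \cite{DG}, let $B$ be a matrix whose columns form a basis of the lattice of all $(m_1,m_2) \in \mathbb{Z}^2$ with $\rho_1^{m_1}\rho_2^{m_2} = 1$.

\begin{Theo}\label{Theo: Types}
The type of a higher preprojective cut consists of positive integers with sum $n$. For a triple $\gamma$ of positive integers with sum $n$, the following are equivalent.
\begin{enumerate}
\item $\gamma$ is the type of a higher preprojective cut.
\item $(\gamma_1,\gamma_2)B \in n\mathbb{Z}^{1 \times 2}$.
\item $\frac{1}{n}(\gamma_1,\gamma_2,\gamma_3) \in G$.
\end{enumerate}
\end{Theo}

\begin{proof}
The lattice $L = \{m \in \mathbb{Z}^3 \mid \rho^m = 1\}$ is generated by $(1,1,1)$ and the columns of $B$ extended by a zero. So (2) says that $n$ divides $m \cdot \gamma$ for all $m \in L$. This means that $\rho_i \mapsto \zeta^{\gamma_i}$ defines a character of $\hat{G} \simeq \mathbb{Z}^3/L$. The characters of $\hat{G}$ are the evaluations at elements of $G$, so (2) is equivalent to (3).

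Let $\gamma$ be the type of a higher preprojective cut $C$. Lemma \ref{Lem: Cycles} with $m = (1,1,1)$ shows that $\gamma$ has sum $n$. The same lemma gives $\gamma_i = \deg_C(X_i^ne_\chi)$. This is positive, because the powers of $X_i^ne_\chi$ are linearly independent and $\Gamma_0$ is finite-dimensional. The lemma also shows that $n$ divides $m \cdot \gamma$ for $m \in L \cap \mathbb{N}^3$. Adding multiples of $(1,1,1)$ extends this to all $m \in L$, so (2) holds.

If (3) holds, then \eqref{Eq: Grading} is a higher preprojective grading in which all arrows have degree $0$ or $1$. Summing the first expression in \eqref{Eq: Grading} over the arrows of type $i$ gives $\gamma_i$, since the terms involving $f$ cancel.
\end{proof}

\subsection{Mutation}
Let $C$ be a higher preprojective cut. By Theorem \ref{Theo: Main}, no $\rho_i$ is trivial, so $Q$ has no loops. If $v$ is a sink of $Q_C$, the \emph{mutation} $\mu_v(C)$ is obtained from $C$ by removing the arrows starting at $v$ and adding those ending at $v$. Mutation at a source is defined dually.

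Let $\delta_v$ be the indicator function of a sink $v$ of $Q_C$. All arrows starting at $v$ lie in $C$, so by Lemma \ref{Lem: Cycles}(1) no arrow ending at $v$ does. Hence mutation adds $\delta_v(\psi) - \delta_v(\chi)$ to the degree of every path from $\chi$ to $\psi$. The new grading is non-negative and locally finite-dimensional, and the degrees of cycles are unchanged. By Lemmas \ref{Lem: GP1} and \ref{Lem: Cycles}, $\mu_v(C)$ is a higher preprojective cut of the same type as $C$. The same holds for a source, with the opposite sign.

\begin{Theo}\label{Theo: Mutation}
Higher preprojective cuts $C$ and $C'$ are related by a sequence of mutations if and only if their types agree.
\end{Theo}

\begin{proof}
We have just seen that mutation preserves the type. Conversely, let the types agree. By Lemma \ref{Lem: Cycles}(2), the difference $\deg_{C'} - \deg_C$ vanishes on cycles. Two paths with the same endpoints can be closed up by a common return path, so this difference depends only on the endpoints. Hence there is a function $h \colon \hat{G} \to \mathbb{Z}$ with
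\[ \deg_{C'}(a) = \deg_C(a) + h(\psi) - h(\chi) \quad \text{for every arrow } a \colon \chi \to \psi. \]
After adding a constant, we may assume $h \geq 0$. We use induction on $\sum_\chi h(\chi)$. If $h = 0$, then $C = C'$.

Otherwise, let $U$ be the set of vertices where $h$ attains its maximum. By Lemma \ref{Lem: Cycles}(2) and Theorem \ref{Theo: Types}, every nontrivial cycle has positive degree, so $Q_C$ is acyclic. Thus some $v \in U$ has no arrow in $Q_C$ to a vertex of $U$. An arrow $a$ from $v$ to a vertex outside $U$ satisfies $\deg_C(a) > \deg_{C'}(a) \geq 0$, so it lies in $C$. Therefore $v$ is a sink of $Q_C$. The cuts $\mu_v(C)$ and $C'$ are related by the function $h - \delta_v \geq 0$, whose sum is smaller.
\end{proof}

\end{document}
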